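\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dav}{d_{\mathrm{av}}}
\newcommand{\kfl}{\textsc{$k$-Facility Location}}
\newcommand{\kmed}{\textsc{$k$-Median}}

\title{\bf Tight Bi-Factor Rounding for Hard-Capacitated $k$-Facility Location with General Capacities and Opening Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study hard-capacitated \kfl{} when both the capacities and the opening costs are arbitrary. Byrka, Fleszar, Rybicki and Spoerhase rounded the standard LP with capacity violation $2+\eps$ for uniform capacities, and $3+\eps$ for uniform opening costs. They asked for an algorithm without either assumption, and for the smallest violation that this LP permits.

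We answer both questions. The standard LP of the general problem can be rounded with a constant loss in cost, at most $k$ facilities, and capacity violation exactly $2$. More generally, for every $\gamma\in(1,2]$ we obtain violation $\gamma$ with $\lceil 2k/\gamma\rceil$ facilities and ratio $O(1/(\gamma-1))$. For this LP, neither the factor $2/\gamma$ nor the order of the ratio can be improved.

By adding valid inequalities, we also obtain an $O(1/\eps^3)$-approximation with at most $k$ facilities and capacity violation $1+\eps$, in time polynomial in the input size and $1/\eps$.
\end{abstract}

\section{Introduction}

An instance of hard-capacitated \kfl{} consists of clients $\C$, facilities $\F$, a metric $d$ on $\C\cup\F$, and an integer $k$. Each client has one unit of demand. Facility $i$ has an opening cost $f_i\ge0$ and a positive integral capacity $u_i$. We must open at most $k$ distinct facilities and assign all demand to them, at most $u_i$ units to facility $i$, so as to minimize the sum of the opening and connection costs. The case of zero opening costs is capacitated \kmed. We write $\OPT$ for the optimum and $\OPT^*$ for the value of the standard LP relaxation.

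A solution has \emph{capacity violation} $\gamma$ if each open facility $i$ receives at most $\gamma u_i$ units. We allow demand to be split. By the integrality of minimum-cost flows, splitting can be avoided at no extra cost if $\gamma u_i$ is rounded up to an integer. For $\gamma=2$ no such rounding is needed.

The early constant-factor algorithms, by Charikar et al.~\cite{CGTS} and by Chuzhoy and Rabani~\cite{CR}, violate capacities and may open several copies of a facility. For hard capacities and uniform opening costs, Aardal et al.~\cite{ABGL} obtained ratio $7+\eps$ with about $2k$ facilities. Byrka, Fleszar, Rybicki and Spoerhase~\cite{BFRS} gave two roundings of the standard LP that open at most $k$ facilities. One requires uniform capacities and has ratio $O(1/\eps^2)$ and violation $2+\eps$. The other requires uniform opening costs and has ratio $O(1/\eps)$ and violation $3+\eps$. The integrality gap is unbounded for any violation below $2$. They asked where between $2$ and $3$ the barrier lies for general capacities, and whether general capacities and general opening costs can be handled together.

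For uniform capacities more is known about this LP. Shanfei Li~\cite{SLi} obtained ratio $O(1/\eps)$ with violation $2+\eps$ for \kmed. Grover et al.~\cite{GGKP} obtained ratio $O(1/\eps)$ for \kfl{} with violation $1+\eps$ and $2k$ facilities; their result is used in~\cite{DG} with the factor $2/(1+\eps)$ in place of $2$.

Stronger relaxations pass the barrier for \kmed. Shi Li~\cite{Li15,Li16} introduced them in order to open only $(1+\eps)k$ facilities. With at most $k$ facilities and violation $1+\eps$, Byrka, Rybicki and Uniyal~\cite{BRU} obtained ratio $O(1/\eps^2)$ for uniform capacities, and Demirci and Li~\cite{DL} obtained $O(1/\eps^5)$ for general capacities. Both running times are exponential in $1/\eps$. Recently, Dai and Li~\cite{DaiLi} obtained ratio $O(1/\eps^6)$ in time polynomial in $1/\eps$. These results do not treat opening costs. Without any violation, tree embeddings give ratio $O(\log k)$ for \kmed~\cite{ABMMW}.

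\paragraph{Our results.}
All our algorithms are deterministic and allow arbitrary capacities and opening costs. In Section~\ref{sec:standard} we answer both questions of~\cite{BFRS}.

\begin{theorem}\label{thm:main}
For every $\gamma$ with $1<\gamma\le2$, there is a polynomial-time algorithm for hard-capacitated \kfl{} that opens at most $\lceil 2k/\gamma\rceil$ facilities, has capacity violation $\gamma$, and has cost $O(1/(\gamma-1))\cdot\OPT^*$. In particular, cost $O(1)\cdot\OPT^*$ can be achieved with at most $k$ facilities and capacity violation $2$.
\end{theorem}

This determines the integrality gap up to a constant factor for every combination of the two kinds of violation.

\begin{theorem}\label{thm:gap}
Let $\beta,\gamma\ge1$, and compare $\OPT^*$ with the cheapest solution that has at most $\lceil\beta k\rceil$ facilities and capacity violation $\gamma$. The worst-case ratio is unbounded if $\gamma=1$ or $\beta\gamma<2$. Otherwise it is $\Theta(\gamma/(\gamma-1))$.
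\end{theorem}

In Section~\ref{sec:cuts} we strengthen the LP and go below violation $2$ without opening extra facilities.

\begin{theorem}\label{thm:eps}
For every $\eps$ with $0<\eps\le1$, there is an algorithm for hard-capacitated \kfl{} that opens at most $k$ facilities, has capacity violation $1+\eps$, and has cost $O(1/\eps^3)\cdot\OPT$. It runs in time polynomial in the input size and $1/\eps$.
\end{theorem}

\paragraph{Techniques and earlier ideas.}
As in~\cite{BFRS}, we start with the clustering of Charikar et al.~\cite{CGTS} and the single-demand-node instances of Levi, Shmoys and Swamy~\cite{LSS}. A difficulty of the general problem is that most of the load of a cluster may lie on very expensive facilities of tiny total opening. We remove such facilities from the clusters and round them together. This step uses the distances $d(i,j)+f_i/u_i$ known from soft-capacitated facility location~\cite{JV}. It is related to the rounding of Abrams et al.~\cite{AMMP} for the problem without a bound $k$.

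To reach violation exactly $2$, we first compute a solution with slightly too many facilities. We then show that the fractional excess of a cluster is bounded either by the opening of facilities that could serve it alone, or by the fraction of its demand that crosses its boundary. In both cases the LP pays for removing the excess.

Theorem~\ref{thm:eps} uses the round-or-cut method~\cite{CFLP,ASS} and the spanning-tree components of Li~\cite{Li16}. Deriving inequalities from local instances solved on trees is an idea of Dai and Li~\cite{DaiLi}. Restricting local solutions to two consecutive sizes, and closing a facility by spreading its load over $\Theta(1/\eps)$ others, follow Demirci and Li~\cite{DL}.

\section{Clusters and Rounding Tools}\label{sec:tools}

The standard LP minimizes $\sum_{i,j}d(i,j)x_{ij}+\sum_i f_iy_i$ subject to
\[
\sum_i y_i\le k,\qquad \sum_i x_{ij}=1,\qquad \sum_j x_{ij}\le u_iy_i,\qquad 0\le x_{ij}\le y_i\le1
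\]
for all $i\in\F$ and $j\in\C$. We fix a feasible solution $(x,y)$ and denote its cost by $\Lambda$. We write $x(F,C)$ and $y(F)$ for sums over subsets, and call $y(F)$ the \emph{volume} of $F$. The \emph{size} of facility $i$ is $s_i=x(i,\C)/y_i$, or $0$ if $y_i=0$. Thus $s_i\le u_i$.

\begin{definition}
A \emph{clustering} is a partition of $\C\cup\F$ into clusters, each containing a client, together with a center in $\C\cup\F$ for each cluster. We denote by $h(a)$ the center of the cluster containing $a$. Distances between clusters are measured between their centers. The \emph{cost} of the clustering and the \emph{price} of a facility $i$ are
\[
\Phi=\Lambda+\sum_{j}d(j,h(j))+\sum_i x(i,\C)\,d(i,h(i)),\qquad p_i=f_i+2s_i\,d(i,h(i)).
\]
\end{definition}

The price pays for opening $i$ and for carrying up to $2s_i$ units from $h(i)$ to $i$.

For a set $A$ of clusters, let $\F_A$ and $\C_A$ be its facilities and clients, and put $Y_A=y(\F_A)$ and $n_A=|\C_A|$. Its \emph{leakage} and \emph{relative leakage} are
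\[
\lambda_A=x(\F_A,\C\setminus\C_A)+x(\F\setminus\F_A,\C_A),\qquad \sigma_A=\lambda_A/n_A .
\]
Its \emph{gap} $g_A$ is the distance from $A$ to the nearest cluster outside $A$. If $A$ contains all clusters, then $\lambda_A=0$ and we read $\lambda_Ag_A$ as $0$. We use the same notation for a single cluster $v$.

For every family $\A$ of disjoint sets of clusters,
\begin{equation}\label{eq:budget}
\sum_{i,j}x_{ij}d(j,h(i))\le\Phi,\quad
\sum_{i,j}x_{ij}d(h(i),h(j))\le\Phi,\quad
\sum_i y_ip_i\le2\Phi,\quad
\sum_{A\in\A}\lambda_Ag_A\le2\Phi .
\end{equation}
The first three bounds follow from the definitions and the triangle inequality. The last follows from the second, because a pair $(i,j)$ contributes to the leakage of at most two members of $\A$.

\paragraph{Building and merging clusters.}
Our starting point is the usual filtering step.

\begin{lemma}[\cite{CGTS}]\label{lem:cluster}
We can compute a clustering with $\Phi\le42\Lambda$ in which every cluster has volume at least $0.9$ and any two centers have positive distance.
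\end{lemma}
\begin{proof}
Let $\dav(j)=\sum_i x_{ij}d(i,j)$. Scan the clients by non-decreasing $\dav$, and make $j$ a center if no earlier center is within distance $20\dav(j)$. Attach every client and facility to a nearest center. Then $d(j,h(j))\le20\dav(j)$ and $d(i,h(i))\le d(i,j)+20\dav(j)$ for all $i,j$, which bounds $\Phi$.

Two centers $v,v'$ are more than $20\max\{\dav(v),\dav(v')\}$ apart. Hence all facilities within distance $10\dav(v)$ of $v$ are attached to $v$. By Markov's inequality and $x_{iv}\le y_i$, their volume is at least $0.9$.
\end{proof}

\begin{lemma}\label{lem:merge}
Consider a clustering of cost $\Phi$, a family $\A$ of disjoint proper subsets of its clusters, and $M\ge1$. Form a new clustering in which each $A\in\A$ lies inside one new cluster, whose center is within distance $Mg_A$ of all old centers in $A$. All other points keep their centers. Let $X=\sum_{A\in\A}n_Ag_A$.

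The new clustering has cost $O(M(\Phi+X))$. Moreover, for any $\theta\in(0,1]$, we can compute thresholds $B_v$ for the new clusters with $\sum_vB_v=O(M(\Phi/\theta+X))$, such that the facilities of $v$ whose new price exceeds $B_v$ have volume at most $\theta$.
\end{lemma}
\begin{proof}
Since $x(\F_A,\C)\le n_A+\lambda_A$, the cost grows by at most $M\sum_A(2n_A+\lambda_A)g_A\le2M(X+\Phi)$.

Let $h$ and $p$ refer to the old clustering. For $y_i>0$, put
\[
\hat p_i=p_i+\frac{2M}{y_i}\sum_jx_{ij}d(h(i),h(j)).
\]
By~\eqref{eq:budget}, $\sum_iy_i\hat p_i\le4M\Phi$. Let $i\in\F_A$ with $A\in\A$. We have $x(i,\C_A)\le y_in_A$, and $g_A\le d(h(i),h(j))$ for $j\notin\C_A$. Hence the new price of $i$ is at most $p_i+2Ms_ig_A\le\hat p_i+2Mn_Ag_A$. The other prices do not change. By Markov's inequality, we may take
\[
B_v=\frac1\theta\sum_{i\in\F_v}y_i\hat p_i+2M\sum_{A\in\A\text{ inside }v}n_Ag_A .\qedhere
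\]
\end{proof}

Given such thresholds, a facility $i\in\F_v$ is \emph{expensive} if $p_i>B_v$, and \emph{cheap} otherwise.

\paragraph{Rounding cheap facilities.}
For cheap facilities we use a standard extreme point argument; compare~\cite{ABGL,BFRS}.

\begin{lemma}\label{lem:cheap}
Let $G$ be a set of facilities of price at most $B$, and let $z\in[0,1]^G$. We can compute a subset of $G$ with at most $\lceil\sum_iz_i\rceil$ elements, total size at least $\sum_is_iz_i$, and total price at most $\sum_ip_iz_i+2B$.
\end{lemma}
\begin{proof}
Minimize $\sum_ip_iz'_i$ over $z'\in[0,1]^G$ with $\sum_iz'_i=\sum_iz_i$ and $\sum_is_iz'_i=\sum_is_iz_i$. An optimal vertex has at most two fractional coordinates. If their sum exceeds $1$, round both up. Otherwise round up the one of larger size and round down the other, if they exist.
\end{proof}

\paragraph{Rounding expensive facilities.}
The next lemma disposes of an arbitrary set $E$ of facilities. It opens many facilities per unit of volume, so we apply it only to sets of small volume.

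\begin{lemma}\label{lem:expensive}
Let $E\subseteq\F$ and $0<\eta\le1/2$. We can compute a set $S\subseteq E$ with $|S|\le20y(E)/\eta$, and numbers $\alpha_j\in[1,1/(1-\eta)]$ with $\alpha_jx(\F\setminus E,j)\le1$, with the following property. The demands $1-\alpha_jx(\F\setminus E,j)$ of the clients can be assigned to $S$, with load at most $s_i/(1-\eta)$ on each $i\in S$, at total opening and connection cost at most $40\Lambda/\eta$.
\end{lemma}
\begin{proof}
We may assume that $E$ is non-empty and that its members have positive size. Suppose first that $\Lambda>0$. For $i\in E$ and $j\in\C$, define
\[
f'_i=f_i+\frac{\Lambda}{y(E)},\qquad d'(i,j)=d(i,j)+\frac{f'_i}{s_i},\qquad \rho_j=\frac2\eta\sum_{i\in E}x_{ij}d'(i,j).
\]
Then $\sum_{i\in E}f'_iy_i\le\sum_{i\in E,\,j}x_{ij}d'(i,j)\le2\Lambda$, so $\sum_j\rho_j\le4\Lambda/\eta$.

We maintain a residual assignment $\tilde x$. Initially it is the restriction of $x$ to $E$, with all entries discarded for which $d'(i,j)>\rho_j$. By Markov's inequality, each client loses at most $\eta/2$ here. We then repeat the following steps.
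\begin{enumerate}
\item Discard the residual demand of every client $j$ with $\tilde x(E,j)<\eta/2$. Stop if $\tilde x=0$.
\item Among the clients with residual demand, choose $j$ with minimum $\rho_j$. Let $G=\{i:\tilde x_{ij}>0\}$. Open a facility $i^*\in G$ of minimum $f'_{i^*}$.
\item Assign to $i^*$ its own residual load, which is at most $s_{i^*}$. Add residual load from the other facilities of $G$ until $i^*$ has load $s_{i^*}$ or $G$ has no residual load. Remove the assigned amounts from $\tilde x$.
\end{enumerate}
An opened facility has no residual load, so it is never opened again.

A unit of client $j'$ that is assigned in Step~3 travels at most $\rho_{j'}+2\rho_j\le3\rho_{j'}$. If $i^*$ becomes full, we charge each of its units a further $f'_{i^*}/s_{i^*}\le\rho_j\le\rho_{j'}$. Otherwise no member of $G$ appears in a later iteration. In this case we charge $f'_{i^*}$ to $G$, using $y(G)\ge\tilde x(E,j)\ge\eta/2$, which gives $f'_{i^*}\le(2/\eta)\sum_{i\in G}f'_iy_i$. The total cost with respect to $f'$ is therefore at most
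\[
4\sum_j\rho_j+\frac{4\Lambda}{\eta}\le\frac{20\Lambda}\eta .
\]
Since $f'_i\ge\Lambda/y(E)$, this also bounds $|S|$ as claimed. If $\Lambda=0$, we run the same procedure with $f'_i=1$ separately on each set of co-located points. It opens at most $10y(E)/\eta$ facilities, at true cost $0$.

Let $e_j\le\min\{\eta,x(E,j)\}$ be the total demand discarded from client $j$. Put $\alpha_j=1/(1-e_j)$ and multiply the assignment of $j$ to $S$ by $\alpha_j$. This assigns $\alpha_j(x(E,j)-e_j)=1-\alpha_jx(\F\setminus E,j)$ units of $j$, as required.
\end{proof}

After an application of Lemma~\ref{lem:expensive}, a set $A$ of clusters is responsible for the demand
\[
D_A=\sum_j\alpha_j\,x(\F_A\setminus E,j).
\]
A client of $\C_A$ contributes at most $1$ to this sum. Hence
\begin{equation}\label{eq:demand}
D_A\le \frac{x(\F_A\setminus E,\C)}{1-\eta}\qquad\text{and}\qquad D_A\le n_A+2\lambda_A .
\end{equation}
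By~\eqref{eq:budget}, bringing the demand $D_v$ to the center of $v$, for all clusters $v$, costs at most $2\Phi$.

\section{Algorithm Based on the Standard LP}\label{sec:standard}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:gap}. Let $(x,y)$ be optimal, so that $\Lambda=\OPT^*$, and set
\[
\eta=\frac{\gamma-1}{1000},\qquad t_A=\frac{Y_A}{\gamma}.
\]
We regard $2t_v$ as the number of facilities to which cluster $v$ is entitled. These numbers add up to at most $2k/\gamma$.

\subsection{Sealing the Small Clusters.}

A cluster $v$ is \emph{small} if $t_v\le1.3$, and \emph{large} otherwise. It is \emph{sealed} if $\sigma_v\le\eta$.

\begin{lemma}\label{lem:seal}
We can compute a clustering of cost $O(\Lambda/\eta)$, and thresholds with $\sum_vB_v=O(\Lambda/\eta)$, such that all small clusters are sealed and the expensive facilities of each cluster have volume at most $\eta/400$. Any two centers have positive distance.
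\end{lemma}
\begin{proof}
Start with Lemma~\ref{lem:cluster}. Call a cluster \emph{bad} if it is small and not sealed. A \emph{round} works as follows. Every bad cluster chooses an edge to a nearest other cluster, and we take a maximal matching among these edges. For each matching edge, one endpoint that chose it joins the other endpoint, which keeps its center. An unmatched bad cluster $a$ chose a matched cluster $b$, and it joins the new cluster containing $b$. Since $g_b\le g_a$, the center of $a$ moves by at most $2g_a$.

Only bad clusters move, and they satisfy $n_a<\lambda_a/\eta$. So Lemma~\ref{lem:merge} applies with $M=2$, $X\le2\Phi/\eta$ and $\theta=\eta/400$. Both the new cost and the sum of the thresholds are $O(\Phi/\eta)$.

In a round, every bad cluster takes part in a merger, and an untouched cluster keeps its volume and leakage. After one round, a bad cluster therefore contains at least two original clusters and has volume at least $1.8$. If $\gamma\le4/3$, such a cluster is large, and we are done. Otherwise $\eta$ is bounded below by a constant, and we perform a second round. Each cluster created in it contains at least three original clusters, so it has $t_v\ge2.7/2>1.3$.
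\end{proof}

For the rest of the section we fix this clustering and denote its cost by $\Phi$.

\subsection{Computing an Initial Solution.}

Let $E$ be the set of expensive facilities of the \emph{large} clusters. Apply Lemma~\ref{lem:expensive} to $E$ and $\eta$. It opens at most $1/20$ of a facility per large cluster, and its loads are admissible because $\gamma(1-\eta)\ge1$. Bring the remaining demands $D_v$ to the centers. We now open $m_v$ cheap facilities in each cluster $v$, and allow facility $i$ to take $\gamma s_i$ units.

\paragraph{Large clusters.}
Apply Lemma~\ref{lem:cheap} to the cheap facilities of $v$, with $z_i=y_i/(\gamma(1-\eta))$. By~\eqref{eq:demand}, the chosen facilities can serve $D_v$. We define the \emph{excess} of $v$ as $\delta_v=m_v+1/20-2t_v$. Since $t_v>1.3$,
\[
\delta_v\le\frac{t_v}{0.999}+1.05-2t_v<-\frac15 .
\]

\paragraph{Small clusters.}
Let $W$ be the LP load of the cheap facilities of $v$. The clients of $v$ send at most $\eta n_v$ units outside $v$, and at most $\eta n_v$ units to its expensive facilities. So $W\ge(1-2\eta)n_v$. By~\eqref{eq:demand},
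\begin{equation}\label{eq:kappa}
D_v\le(1+2\eta)n_v\le\kappa W,\qquad\text{where }\kappa=1+5\eta\le\min\{\gamma,1.005\}.
\end{equation}
Let $s\ge s'$ be the two largest sizes of cheap facilities in $v$, with $s'=0$ if there is only one such facility. Since no opening exceeds $1$, we have $W\le s+(Y_v-1)s'$. Therefore
\begin{equation}\label{eq:overflow}
D_v-\gamma s\le(\kappa-\gamma)(s-s')+(\kappa Y_v-\gamma)s'\le(\kappa t_v-1)\gamma s'\le\frac{\gamma s'}3 .
\end{equation}
If $D_v\le\gamma s$, we open only the largest cheap facility, and $m_v=1$. Otherwise we fill it and assign the rest to the second largest, and $m_v=2$. The excess of $v$ is $\delta_v=m_v-2t_v$.

\medskip
We pay the full price of each cheap facility that we open. Thus any spare capacity can later be reached from the center at no further cost. By~\eqref{eq:budget} and Lemmas~\ref{lem:cheap}--\ref{lem:seal}, the initial solution costs $O(\Lambda/\eta)$. It opens at most $2k/\gamma+\sum_v\delta_v$ facilities.

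Call a cluster \emph{loose} if $\delta_v\le-1/5$, and \emph{tight} otherwise. Tight clusters are small, and hence sealed. The \emph{last facility} of a tight cluster is its only open facility if $m_v=1$, and the second one if $m_v=2$. Let $o_v\le D_v$ be the load of the last facility.

\begin{lemma}\label{lem:tight}
Let $v$ be tight. If $m_v=1$, then $\delta_v\le\sigma_v$ and the last facility has spare capacity at least $o_v/2$. If $m_v=2$, then $\delta_v\le10\eta$ and the last facility has spare capacity at least $2o_v$.
\end{lemma}
\begin{proof}
Let $m_v=1$. We have $2t_v\ge Y_v\ge x(\F_v,\C_v)/n_v\ge1-\sigma_v$, which bounds $\delta_v$. Tightness gives $t_v<0.6$. By~\eqref{eq:kappa} and $W\le Y_vs$, we get $o_v=D_v\le\kappa t_v\gamma s\le\frac23\gamma s$.

Let $m_v=2$. The claim on spare capacity is~\eqref{eq:overflow}. The left side of~\eqref{eq:overflow} is positive, so $\kappa t_v>1$. Hence $\delta_v<2(1-1/\kappa)\le10\eta$.
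\end{proof}

For a set $A$ of small clusters, call $i\in\F_A$ \emph{sufficient for $A$} if $\gamma s_i\ge D_A$. Let $\nu_A$ be the volume of these facilities. They may be expensive, but none of them lies in $E$. The next inequality is what allows us to avoid an additive $\eps$ in the violation.

\begin{lemma}\label{lem:key}
Every set $A$ of small clusters satisfies $2-2t_A\le\max\{4\nu_A,\,12\sigma_A\}$.
\end{lemma}
\begin{proof}
We may assume $t_A<1$. A sufficient facility $i$ receives at most $y_in_A$ units from $\C_A$ in the LP. Any other $i\in\F_A$ receives at most $y_is_i\le y_iD_A/\gamma$ units. With~\eqref{eq:demand}, this gives
\[
(1-\sigma_A)n_A\le x(\F_A,\C_A)\le\nu_An_A+t_A(1+2\sigma_A)n_A .
\]
Thus $1-t_A\le\nu_A+3\sigma_A$, and the claim follows.
\end{proof}

\subsection{Closing the Surplus Facilities.}

Let $r_v$ be the distance from $v$ to its second nearest other cluster, or $\infty$ if there is none. If $v'$ is nearest to $v$ and $r_v>3g_v$, we call $A=\{v,v'\}$ an \emph{isolated pair}. In this case
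\begin{equation}\label{eq:isolated}
g_A\ge r_v-g_v\ge\tfrac23r_v>2g_v .
\end{equation}
So each of $v,v'$ is the unique nearest cluster of the other, and isolated pairs are disjoint. An isolated pair is a \emph{twin} if both clusters are tight, $m_v=m_{v'}=1$, and $D_v$ and $D_{v'}$ differ by a factor less than $2$.

\paragraph{Operations.}
Each of the following operations acts on tight clusters that no earlier operation has used. Each reduces the number of open facilities by one and keeps all loads at most $\gamma s_i$.

\begin{description}
\item[Replace.] Let $A$ be a twin, or a single tight cluster with two open facilities. Close both facilities and open a sufficient facility of minimum price. This costs at most $\sum_{i\in\F_A}y_ip_i/\nu_A$. For a twin $\{v,v'\}$, moving demand between the two centers adds at most $2\min\{D_v,D_{v'}\}g_v$.

\item[Pair.] Let $\{v,v'\}$ be an isolated pair of tight clusters that is not a twin. Move the load of one last facility to the other. To see that this is possible, let $o_v\le o_{v'}$ and use Lemma~\ref{lem:tight}. If $o_{v'}\ge2o_v$, then $v'$ can absorb $o_v$. Otherwise one of the clusters has two open facilities, and its last facility can absorb the other load. The cost is at most $2\min\{o_v,o_{v'}\}g_v$.

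\item[Triple at $v$.] Take $v$ and two other tight clusters within distance $2r_v$ of $v$. Close the least loaded of their three last facilities, and split its load equally between the other two. This is possible by Lemma~\ref{lem:tight} and costs at most $4D_vr_v$.
\end{description}

\paragraph{Requests.}
A \emph{cell} is a twin, or a tight cluster that is not part of a twin. Its excess $\delta_A$ is the sum of the excesses of its clusters. By Lemma~\ref{lem:tight}, $\delta_A\le10\eta\le1/100$.

Each cell $A$ with $\delta_A>0$ requests at most one operation. We denote by $c_A$ the cost bound stated above for that operation. If $A$ has two open facilities and $\delta_A\le4\nu_A$, it requests Replace. Otherwise $\delta_A\le12\sigma_A$ by Lemmas~\ref{lem:tight} and~\ref{lem:key}. In particular, there is a cluster outside $A$. We distinguish four cases.
\begin{enumerate}
\item If $A$ is a twin, it requests Triple at a member $v$ with $r_v>3g_v$. By~\eqref{eq:isolated}, $c_A\le6D_Ag_A$.
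\item If $A=\{v\}$ lies in no isolated pair, it requests Triple at $v$. Here $c_A\le12D_Ag_A$.
\item If $A=\{v\}$ forms an isolated pair with a tight cluster, it requests Pair. Here $c_A\le2D_Ag_A$.
\item If $A=\{v\}$ forms an isolated pair with a loose cluster, it requests nothing.
\end{enumerate}

\begin{lemma}\label{lem:requests}
The sum of $\delta_Ac_A$ over all requests is $O(\Phi)$.
\end{lemma}
\begin{proof}
A set $A$ of sealed clusters has $D_A\le2n_A$, and so $\sigma_AD_A\le2\lambda_A$. In Cases 1--3 this gives $\delta_Ac_A=O(\lambda_Ag_A)$. For Replace, $\delta_A$ times the price is at most $4\sum_{i\in\F_A}y_ip_i$. For a twin $\{v,v'\}$ we also have $\delta_A\le\sigma_v+\sigma_{v'}$ and $g_v=g_{v'}$. Hence $\delta_A$ times the additional moving cost is at most $4(\lambda_vg_v+\lambda_{v'}g_{v'})$. The cells are disjoint, so~\eqref{eq:budget} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
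Suppose that the initial solution opens $\lceil2k/\gamma\rceil+q$ facilities with $q\ge1$; otherwise we are done. Let $\ell$ be the number of loose clusters. Since $q\le\sum_v\delta_v$, the cells of positive excess have total excess at least $q+\ell/5$.

Call a request \emph{available} if it can be carried out on unused tight clusters. We perform $q$ operations, each time choosing an available request with minimum $c_A$. After $e<q$ operations, at most $3e$ clusters are used. A cell of positive excess without an available request is of one of three kinds.
\begin{itemize}
\item It falls under Case~4. There are at most $\ell$ such cells.
\item It contains a used cluster, or forms an isolated pair with one. There are at most $6e$ such cells.
\item It requests Triple at an unused cluster $v$, but fewer than two other unused tight clusters lie within distance $2r_v$ of $v$.
\end{itemize}
For the third kind, some loose or used cluster $z$ lies within distance $r_v$ of $v$, and we charge $v$ to $z$. If three clusters were charged to the same $z$, then the one with largest $r_v$ would have the other two within distance $2r_v$, a contradiction. So there are at most $2(3e+\ell)$ cells of this kind.

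The available requests therefore have total excess at least
\[
q+\frac\ell5-\frac{12e+3\ell}{100}\ge\frac q2 .
\]
By Lemma~\ref{lem:requests}, one of them has $c_A=O(\Phi/q)$. Thus all $q$ operations can be performed, at total cost $O(\Phi)$. The final solution costs $O(\Lambda/\eta)=O(\OPT^*/(\gamma-1))$.
\end{proof}

\subsection{Matching Lower Bounds.}

The lower bounds are variants of well-known examples; see, for instance,~\cite{DL,LSS}. They hold even for uniform capacities.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The upper bound is Theorem~\ref{thm:main}, applied with $\min\{\gamma,2\}$. The lower bound is trivial for $\gamma\ge2$, so let $\gamma<2$. Take a large integer $u$ and put $N=\lfloor\gamma u\rfloor+1\le2u$. A \emph{gadget} consists of $N$ clients and two facilities of capacity $u$, all at one point. With violation $\gamma$, one facility cannot serve a whole gadget.

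Consider one gadget with opening costs $0$ and $1$, and $k=2$. Every solution costs $1$. The LP can open the facilities to extents $1$ and $(N-u)/u$, at cost at most $\gamma-1+1/u$. Letting $u$ grow shows that the ratio is at least $1/(\gamma-1)$, and unbounded if $\gamma=1$.

Now let $\beta\gamma<2$, and choose $u$ so that $\beta N<2u$. Take $Mu$ gadgets at mutual distance $1$, with zero opening costs and $k=MN$. Setting $y_i=N/(2u)$, and $x_{ij}=1/2$ within each gadget, shows that $\OPT^*=0$. A solution of cost $0$ needs $2Mu$ facilities, which is more than $\lceil\beta k\rceil$ for large $M$.
\end{proof}

\section{Algorithm with Capacity Violation $1+\eps$}\label{sec:cuts}

In this section we prove Theorem~\ref{thm:eps}. After rescaling $\eps$, it suffices to achieve violation $1+6\eps$ for $\eps\le1/10$. The main step is the following lemma.

\begin{lemma}\label{lem:roundorcut}
Given a feasible LP solution $(x,y)$ of cost $\Lambda$, we can efficiently find one of the following:
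\begin{itemize}
\item a linear inequality that holds for all feasible integral solutions and is violated by $(x,y)$;
\item a solution with at most $k$ facilities, capacity violation $1+6\eps$, and cost $O(\Lambda/\eps^3)$.
\end{itemize}
\end{lemma}

We use the clustering of Lemma~\ref{lem:cluster}, so now $\Phi=O(\Lambda)$. Let $V$ be its set of clusters, and put $T=\lceil1/\eps\rceil$ and $L=2T+4$. We will partition $V$ into blocks. Each block either uses a local integral solution or is \emph{dissolved}, which means that its part of $(x,y)$ is rounded by the tools of Section~\ref{sec:tools}.

\subsection{Blocks and Local Inequalities.}

For $\rho\ge0$, a \emph{$\rho$-component} is a connected component of the graph on $V$ that joins clusters at distance at most $\rho$. Taken over all $\rho$, these components form a laminar family that contains all singletons. The \emph{light blocks} are its maximal members of volume less than $L$. The \emph{heavy blocks} are the single clusters of volume at least $L$. The blocks partition $V$, and a light block has fewer than $L/0.9$ clusters.

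Put $R_A=3Lg_A$ for a light block $A\ne V$, and $R_A=0$ for a heavy block. If $V$ is itself light, put $R_V=0$. This block has no leakage and will never be dissolved.

\begin{lemma}\label{lem:nbhd}
Suppose that $V$ is not light. Every block $A$ belongs to a family $N(A)$ of blocks of total volume at least $L$ in which any two centers are at distance at most $R_A$.
\end{lemma}
\begin{proof}
For a heavy block take $N(A)=\{A\}$. For a light block, the $g_A$-component $K$ containing $A$ is strictly larger than $A$, so its volume is at least $L$. By laminarity, $K$ is a union of blocks, and each of them is connected by edges of length at most $g_A$. Starting from $A$, repeatedly add a block of $K$ within distance $g_A$ of the current family, until the volume reaches $L$. The result has at most $2L/0.9\le3L$ clusters and is connected by edges of length at most $g_A$.
\end{proof}

Fix a light block $A$. Take a minimum spanning tree on its centers. Attach each $i\in\F_A$ to $h(i)$ by an edge of length $d(i,h(i))$, and place each $j\in\C_A$ at $h(j)$. No edge on the tree path between two centers is longer than their distance. The tree metric $d_A$ therefore satisfies
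\[
d_A(i,j)\le d(i,h(i))+2L\,d(h(i),h(j)).
\]

A \emph{local solution} of type $(c,b)$ opens $c$ facilities of $\F_A$ and assigns all but $b$ clients of $\C_A$ to them, respecting the capacities. Let $z_A(c,b)$ be the least opening and connection cost of such a solution under $d_A$. These values can be computed by dynamic programming on the tree. For each subtree we record the number of open facilities, their total load, and the number of served clients in it. The absolute difference of the last two numbers is the flow on the edge above the subtree.

Define the linear function
\[
Z_A(x,y)=\sum_{i\in\F_A}f_iy_i+\sum_{i\in\F_A,\,j\in\C_A}d_A(i,j)x_{ij}.
\]
At our LP solution, $\sum_AZ_A=O(L\Phi)$ by~\eqref{eq:budget}. Every feasible integral solution restricts to a local solution, and so it satisfies
\begin{equation}\label{eq:cut}
\bigl(y(\F_A),\;x(\F\setminus\F_A,\C_A),\;Z_A(x,y)\bigr)\in\operatorname{conv}\{(c,b,z_A(c,b))\}+\mathbb R^3_{\ge0},
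\end{equation}
where the hull is taken over the feasible types. If our LP solution violates~\eqref{eq:cut} for some light block, then a violated facet gives the inequality required by Lemma~\ref{lem:roundorcut}. Otherwise we obtain, for each light block, a distribution on its local solutions with
\begin{equation}\label{eq:distribution}
\mathbb E[c]\le Y_A,\qquad \mathbb E[b]\le\lambda_A,\qquad \mathbb E[z_A(c,b)]\le Z_A .
\end{equation}

\subsection{Choosing a State for Each Block.}

A \emph{state} of a block $A$ has a \emph{weight}, which is its share of the bound $k$, and a \emph{charge}. There are two kinds of states.
\begin{itemize}
\item The \emph{dissolved} state has weight $Y_A/(1+\eps)$ and charge $n_AR_A$.
\item A \emph{local} state of a light block is a local solution with $b\le\eps n_A$, together with an integral weight that is at least $\max\{c,Y_A/2\}$. Its charge is $z_A(c,b)+bR_A$.
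\end{itemize}

\begin{lemma}\label{lem:states}
We can choose one state for each block so that the total weight is less than $k+1$ and the total charge is $O(\Phi/\eps^3)$. If $V$ is light, its state is local and has $b=0$.
\end{lemma}
\begin{proof}
We first give each block a distribution on at most three states, with expected weight at most $Y_A$. Heavy blocks are always dissolved. A light block is dissolved with probability $\pi=\min\{1,4\sigma_A/\eps^2\}$, which contributes at most $4\lambda_AR_A/\eps^2$ to the expected charge.

Suppose that $\pi<1$, and put $\varphi=\sigma_A/\eps<\eps/4$. In~\eqref{eq:distribution}, the event $b\le\eps n_A$ has probability at least $1-\varphi$. Conditioned on this event, we have $c\ge1$, the mean of $c$ is at most $\bar Y=Y_A/(1-\varphi)$, and the mean charge is at most $Q=2(Z_A+\lambda_AR_A)$. Let $m=\lfloor\bar Y\rfloor$. Then $m\ge1$, and so $m\ge Y_A/2$. By Markov's inequality, under the conditioning,
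\[
\Pr[c\le m]\ge\frac{m+1-\bar Y}{m+1},\qquad \Pr[c\le m+1]\ge\frac1{m+2}.
\]
Within each of these two events, take a local solution of least charge. Give them the weights $m$ and $m+1$. If the block is not dissolved, use them with probabilities $m+1-\bar Y$ and $\bar Y-m$. Their mean weight is $\bar Y$, and their mean charge is at most $(2m+3)Q=O(LQ)$. The expected weight of the block is
\[
(1-\pi)\frac{Y_A}{1-\varphi}+\pi\frac{Y_A}{1+\eps}\le Y_A\Bigl(1+2\varphi-\frac{\pi\eps}2\Bigr)=Y_A .
\]
Since $\eps Y_A=O(1)$, the weights of the three states differ by $O(1)$.

Summed over all blocks, the expected weight is at most $k$. Since $\sum_A\lambda_AR_A\le6L\Phi$, the expected charge is $O(L^2\Phi+L\Phi/\eps^2)=O(\Phi/\eps^3)$.

Now minimize the expected charge over all distributions on the states that received positive probability, subject to expected total weight at most $k$. In a basic optimal solution, at most one block uses two states, and every other block uses one. This solution is thus a mixture of two choices of states, with total weights $k_1\le k_2\le k_1+O(1)$ and $k_1\le k$. If $k_2<k+1$, take the choice with smaller charge. Otherwise the first choice has probability at least $1/(k_2-k_1)=\Omega(1)$, and we take it.
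\end{proof}

\subsection{Turning the States into a Solution.}

\paragraph{Hubs.}
If $V$ is light, there are no hubs. Otherwise, represent every block by one of its centers, and measure distances between blocks at these representatives. Scan the blocks by non-decreasing $R_A$, and make $A$ a \emph{hub} if no earlier hub is within distance $4R_A$. In particular, every heavy block is a hub. Attach every block to a nearest hub.

\begin{lemma}\label{lem:hubs}
If $A$ is attached to $H$, then their distance is at most $4R_A$, and $R_H\le2R_A$. For every hub $H$, all blocks of $N(H)$ are attached to $H$.
\end{lemma}
\begin{proof}
Distinct hubs $H,H'$ are more than $4\max\{R_H,R_{H'}\}$ apart. Some hub $H'$ with $R_{H'}\le R_A$ lies within distance $4R_A$ of $A$, and hence so does $H$. If $H\ne H'$, then $4R_H<8R_A$. Finally, a block of $N(H)$ is within distance $R_H$ of $H$, and is more than $3R_H$ away from any other hub.
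\end{proof}

\paragraph{Serving the dissolved blocks.}
Call a hub \emph{active} if a dissolved block is attached to it. For each active hub $H$, merge these blocks into one new cluster, centered at the representative of $H$. Let $a_H$ be their total weight. Then $a_H\ge0.9/1.1>1/2$.

Apply Lemma~\ref{lem:merge} to the dissolved light blocks, with $M=15L$ and $\theta=\eps/40$. By Lemma~\ref{lem:states}, the new clustering cost and the sum of the thresholds are $O(\Phi/\eps^3)$. Let $E$ be the set of expensive facilities in the merged clusters, and apply Lemma~\ref{lem:expensive} with $\eta=\eps$. It opens at most half a facility per active hub.

In the merged cluster of $H$, apply Lemma~\ref{lem:cheap} to the cheap facilities, with $z_i=y_i/(1+\eps)$. This opens at most $\lceil a_H\rceil$ facilities. By~\eqref{eq:demand}, they can serve the demand $\Delta_H$ of the merged cluster with loads at most
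\[
\frac{1+\eps}{1-\eps}\,s_i\le(1+3\eps)s_i .
\]
The cost so far is $O(\Phi/\eps^3)$.

\paragraph{Serving the other blocks.}
Let $A$ be in a local state. It is responsible for at most one unit from each client of $\C_A$, and for at most $2\lambda_A$ units from other clients. We bring the former to the centers of the clients, and the latter to the centers of their LP facilities. Over all blocks this costs $O(\Phi)$.

The clients served by the local solution follow its assignment. The remaining demand is at most $b+2\lambda_A\le(\eps+\eps^2/2)n_A$. We spread it evenly over the at least $(1-\eps)n_A$ served clients and let it follow them. Each of them receives at most $2\eps$ extra units, so all loads are at most $(1+2\eps)u_i$. The cost is $O(z_A(c,b)+(b+\lambda_A)R_A)$, which sums to $O(\Phi/\eps^3)$. If $A=V$, there is no remaining demand.

\paragraph{Restoring the bound $k$.}
Give each active hub $\lceil a_H\rceil$ \emph{slots}, and give each block in a local state as many slots as its weight. A slot holds one of the facilities opened there, or it is empty and has load $0$.

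Consider an active hub $H$. Its slots, together with those of the undissolved blocks in $N(H)$, number at least $L/2=T+2$. By Lemma~\ref{lem:hubs}, these collections of slots are disjoint for different hubs. Let $q_H=\min\{2,\lceil a_H\rceil\}$. Choose $T+2$ slots of the collection, including at least $q_H$ slots of the hub. Delete the $q_H$ least loaded of them, and spread their load evenly over the other chosen slots.

\begin{proof}[Proof of Lemma~\ref{lem:roundorcut}]
In the last step, the load of a remaining slot grows by a factor at most $1+2/T\le1+2\eps$. In particular, empty slots stay empty. The capacity violation is at most $(1+3\eps)(1+2\eps)\le1+6\eps$.

The same factor bounds the growth of the cost of carrying demand from centers to facilities. A deleted slot has load at most $\Delta_H$, and this load travels at most $R_H$ between centers. By~\eqref{eq:demand} and Lemma~\ref{lem:hubs}, this costs at most
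\[
\sum_H2\Delta_HR_H\le4\sum_{A\text{ dissolved}}(n_A+2\lambda_A)R_A=O(\Phi/\eps^3).
\]

Including its share of the facilities opened by Lemma~\ref{lem:expensive}, an active hub contributes at most $\lceil a_H\rceil+\frac12-q_H\le a_H$ to the number of open facilities. This number is therefore at most the total weight, which is less than $k+1$. Being an integer, it is at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Scale the costs and distances to be integral. For an integer $U$, run the ellipsoid method on the standard LP with the added constraint that the cost is at most $U$. Whenever the current point satisfies these constraints, apply Lemma~\ref{lem:roundorcut}.

The inequalities obtained from~\eqref{eq:cut} depend on the current point only through the choice of clusters, blocks and facets, so their encoding length is polynomial in the input size. After polynomially many steps~\cite{GLS}, we either obtain a solution of cost $O(U/\eps^3)$ or conclude that $\OPT>U$. Binary search on $U$ finds a value $U\le\OPT$ for which a solution is returned.
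\end{proof}

\section{Concluding Remarks and Open Questions}

With at most $k$ facilities, the standard LP has bounded integrality gap exactly when the capacity violation is at least $2$. Up to constant factors in the cost, general capacities do not change the trade-off between the two violations. We have not optimized our constants, and they are large.

The lower bound $\Omega(1/(\gamma-1))$ uses non-uniform opening costs. We leave open whether, for \kmed, the gap is bounded by one constant along the whole curve $\beta\gamma=2$.

We do not obtain a constant ratio for general \kfl{} without any violation. Our rounding needs extra capacity both to absorb the demand discarded in Lemma~\ref{lem:expensive} and to close surplus facilities. A first step would be to make the ratio in Theorem~\ref{thm:eps} independent of $\eps$.

\end{document}
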